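\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\eps}{\varepsilon}

\title{Exact Time--Data Tradeoffs for Sparse Recovery\\ Below the Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Convex programming recovers a $k$-sparse vector in $\R^n$, $k=n^{o(1)}$, from $m_0=2k\log n$ Gaussian measurements. We determine the cost of recovery from only $m=\delta m_0$ measurements, $0<\delta<1$, for shallow parallel algorithms. This class contains bounded-depth circuits and concurrent-write machines with unlimited local computation. As $k\to\infty$, the optimal number of processors is $n^{(E_0(\delta)+o(1))k}$, where $E_0(\delta)=1-\delta+\delta\log\delta$ for $\delta\ge\frac12$ and $E_0(\delta)=\frac12-\delta\log2$ for $\delta\le\frac12$. The upper bound comes from an algorithm that recovers every sparse signal exactly and also runs sequentially in this much time. The lower bound is unconditional. With fewer processors, a shallow algorithm cannot even tell that the measurements are related to the matrix. For signals with equal nonzero entries we also find the exact exponent at every noise level, throughout the range between the information-theoretic limit and the phase transition.
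\end{abstract}

\section{Introduction}

Minimizing the $\ell_1$ norm recovers a $k$-sparse vector in $\R^n$, $k\ll n$, from about $2k\log(n/k)$ Gaussian measurements and not from fewer \cite{DT,ALMT}. Above this phase transition the exchange between data and computation is well understood. Oymak, Recht and Soltanolkotabi \cite{ORS} showed that the convergence rate of projected gradient descent is governed by the ratio of the phase transition to the number of measurements. In that regime, however, the problem is already easy. Measurements are worth the most below the phase transition. There they still determine the signal, but no efficient method is known for general signals. This leaves three questions.
\begin{itemize}
\item How much computation does it take to replace a missing measurement?
\item Which algorithm makes the best use of the measurements that we have?
\item Is the phase transition particular to convex programming, or does it bind other algorithms too?
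\end{itemize}
An unconditional answer for all algorithms would require superpolynomial lower bounds for general computation. Earlier work therefore studies restricted classes, such as local search and low-degree polynomials. It gives evidence that the problem is hard below the phase transition, but it does not determine how hard.

In this paper we answer the three questions for algorithms that are restricted only in their number of rounds and in how many messages a processor can request in each round. We find the exact exponent of the cost as a function of the number of measurements and of the noise level. We prove a lower bound that holds for every such algorithm, and we give algorithms that attain it.

\subsection{Sparse signal recovery from linear measurements}

Let $x\in\R^n$ be a unit vector with at most $k$ nonzero entries. We observe $A$ and
\[
y=Ax+w,
\]
where $A\in\R^{m\times n}$ has independent $\Nn(0,1)$ entries and columns $a_1,\dots,a_n$, and $w\sim\Nn(0,\sigma^2\Id)$ is independent of $A$. We call $x$ \emph{flat} if it equals $k^{-1/2}$ on a set $S$ of size $k$ and zero elsewhere. Logarithms are natural. Throughout, $\sigma\ge0$ and $\delta\in(0,1)$ are fixed, and
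\begin{equation}\label{regime}
k\to\infty,\qquad k=n^{o(1)},\qquad m=\lfloor\delta m_0\rfloor,\qquad m_0=2(1+\sigma^2)k\log n .
\end{equation}
For $\sigma=0$, $m_0$ is the phase transition of $\ell_1$ minimization to leading order. For any $\sigma$, it is the point beyond which thresholding $A^*y$ finds the support of a flat signal.

\subsection{Shallow parallel algorithms}

We use a version of the ideal concurrent-write machine of Beame and H{\aa}stad \cite{BH}.

\begin{definition}[shallow algorithm]\label{model}
A parallel algorithm has $P\ge n$ processors, $d$ rounds and bandwidth $B$. Every processor knows its number, the vector $y$ and a common random seed. Processor $i\le n$ also knows $a_i$. A round has two steps.
\begin{enumerate}
\item Each processor may post one message under a \emph{key}, which is a string of at most $B$ bits.
\item Each processor names up to $B$ keys. For each of them it receives the message of the lowest-numbered processor that posted under that key in this round, or a blank if there is none.
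\end{enumerate}
Keys and messages are arbitrary measurable functions of what the processor knows. Neither the size of a message nor the local computation is limited. At the end, processor $1$ produces the output. The algorithm is \emph{shallow} if
\begin{equation}\label{shallow}
(Bk\log n)^d=n^{o(1)} .
\end{equation}
\end{definition}

When $k$ and $B$ are polylogarithmic, \eqref{shallow} allows any $d=o(\log n/\log\log n)$. The class contains the following.
\begin{itemize}
\item Circuits of depth $d$ with unbounded fan-in AND, OR and NOT gates, whose inputs are arbitrary Boolean functions of $y$ and one column. One processor per wire suffices.
\item Priority concurrent-read concurrent-write machines with $2^B$ memory cells and running time $d$. One extra processor per write keeps it posted.
\item $d$ iterations of projected gradient descent onto $k$-sparse vectors. The $k$ largest coordinates are selected in $O(1)$ rounds by comparing all pairs and hashing. The same holds for exponentially many such runs from different starting points.
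\end{itemize}
Condition \eqref{shallow} cannot be relaxed to $n^{O(1)}$. In $\lceil\log n/\log B\rceil$ rounds, $n$ processors can deliver all of $A$ to processor $1$, which then solves the problem for free.

Section \ref{results} states our results. Section \ref{prior} compares them with the literature, and Section \ref{discuss} describes their limits. The proofs are in Section \ref{proofs} and two short appendices.

\section{Theoretical results below the phase transition}\label{results}

Our lower bounds establish a strong form of failure. Let $x$ be flat with a uniformly random support. We call an algorithm \emph{blind} if the joint law of $x$ and the output changes by $o(1)$ in total variation when the algorithm is given, in place of $A$, a fresh Gaussian matrix independent of $(x,y)$. A blind algorithm cannot test whether $y$ is related to $A$. If it outputs a unit vector $\hat x$, then $\E|\langle\hat x,x\rangle|\to0$. If it outputs $\sqrt n$ indices, then with probability $1-o(1)$ none of them is in the support.

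\subsection{Noiseless measurements}

Define
\begin{equation}\label{E0}
E_0(\delta)=\begin{cases}\frac12-\delta\log2,&0<\delta\le\frac12,\\[2pt] 1-\delta+\delta\log\delta,&\frac12\le\delta<1.\end{cases}
\end{equation}

\begin{theorem}\label{noiseless}
Assume \eqref{regime} with $\sigma=0$, and fix $\eps>0$.
\begin{enumerate}
\item[(a)] There is a shallow algorithm with $O(1)$ rounds and $n^{(E_0(\delta)+\eps)k}$ processors that, for every $k$-sparse $x$, outputs $x$ with probability $1-o(1)$. It can be run sequentially in time $n^{(E_0(\delta)+\eps)k}$.
\item[(b)] Every shallow algorithm with at most $n^{(E_0(\delta)-\eps)k}$ processors is blind.
\end{enumerate}
\end{theorem}

Sequential time counts exact operations on real numbers, including rounding and elementary functions. Part (a) assumes nothing about the nonzero entries of $x$. The table gives some values of the exponent, which would be $1$ for exhaustive search.
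\[
\begin{array}{c|ccccc}
m/m_0&0.1&0.25&0.5&0.75&0.9\\\hline
E_0&0.431&0.327&0.153&0.034&0.005
\end{array}
\]
Differentiating \eqref{E0} gives a simple exchange rate: each additional measurement divides the cost by
\[
\min\big\{\sqrt2,\ \sqrt{m_0/m}\big\}.
\]
Just below the phase transition, the logarithm of the cost is about $(\sqrt{m_0}-\sqrt m)^2$. Since $E_0(\delta)>0$ for every $\delta<1$, no shallow algorithm with polynomially many processors saves a constant fraction of the measurements that $\ell_1$ minimization needs.

\subsection{Noisy measurements}

Set $\theta=1/(1+\sigma^2)$ and
\[
c(t)=t+\delta\log(1-t),\qquad t_*=1-\delta .
\]
The function $c$ is concave, vanishes at $0$ and peaks at $t_*$. We assume from now on that $c(\theta)<0$, with $c(1)=-\infty$. This says that $m$ exceeds the information-theoretic limit $2k\log n/\log(1+\sigma^{-2})$ \cite{SC} by a constant factor. It implies $\theta>t_*$.

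The function $c$ counts false leads. Suppose that a part of the support explains a fraction $t$ of the variance of $y$. Then about $\exp(c(t)m_0/2)$ other sets of the same size explain $y$ equally well. An algorithm that grows the support gradually therefore pays $c(t_*)$. It may instead jump over the peak, by growing two parts of sizes $t_1,t_2\le t_*$ that overlap in $t_0$ and then matching the two lists of candidates. The next definition gives the price of the jump.

\begin{definition}[tradeoff exponent]\label{exponent}
A \emph{crossing} is a triple $(t_0,t_1,t_2)$ with
\[
0\le t_0\le t_i\le t_*\quad(i=1,2),\qquad t_*\le t_3:=t_1+t_2-t_0\le\theta .
\]
Given a crossing, put
\[
h_i=\frac{c(t_i)-c(t_0)}{\delta},\qquad \rho=\sqrt{\frac{(t_1-t_0)(t_2-t_0)}{(1-t_1)(1-t_2)}}\in[0,1],
\]
and take unit vectors $v_1,v_2\in\R^2$ with inner product $\rho$. Define
\begin{equation}\label{rdef}
r=\min\big\{-\log\det M:\ 0\prec M\preceq\Id_2,\ \ v_i^*Mv_i\le e^{-h_i}\text{ for }i=1,2\big\}.
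\end{equation}
The \emph{cost} of the crossing is $R=c(t_0)+\delta r$. The exponent $E(\delta,\theta)$ is the infimum of $R$ over all crossings.
\end{definition}

\begin{theorem}\label{noisy}
Assume \eqref{regime} with $\sigma>0$ and $c(\theta)<0$. Fix $\eps>0$ and write $E=E(\delta,\theta)$.
\begin{enumerate}
\item[(a)] There is a shallow algorithm with $O(1)$ rounds and $\exp((E+\eps)m_0/2)$ processors that, for every flat $x$, outputs $x$ with probability $1-o(1)$. It can be run sequentially in time $\exp((E+\eps)m_0/2)$.
\item[(b)] Every shallow algorithm with at most $\exp((E-\eps)m_0/2)$ processors is blind.
\end{enumerate}
\end{theorem}

Thus growing lists and matching them at most once is optimal among all shallow algorithms. The exponent can often be written down.

\begin{proposition}\label{evaluate}
Let $0<\theta\le1$ and $c(\theta)<0$.
\begin{enumerate}
\item[(i)] Every crossing has $R\ge\max\{c(t_1),c(t_2),c(t_3)\}$.
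\item[(ii)] $E_0(\delta)\le E(\delta,\theta)\le1-\delta+\delta\log\delta$. In particular, $E(\delta,\theta)=E_0(\delta)$ for $\delta\ge\frac12$.
\item[(iii)] If $\delta\le\frac12$, then $E(\delta,\theta)\le-\delta\log\big(2e^{-\theta/(2\delta)}-1+\theta\big)$. In particular, $E(\delta,1)=E_0(\delta)$.
\end{enumerate}
\end{proposition}

For $m\ge m_0/2$ jumping never helps, and the noise enters only through $m_0$. For $m<m_0/2$ jumping helps once the noise is small, and the exponent tends to the noiseless one as $\sigma\to0$.

\subsection{Polynomial sparsity}

The lower bounds extend to sparsity that is a small power of $n$. For every $\eps>0$ there is $\gamma>0$ such that part (b) of both theorems holds, with total variation at most $\eps$, whenever $k\ge1/\gamma$ and $(Bk\log n)^d\le n^\gamma$. Indeed, counterexamples with $\gamma\to0$ would form a sequence that obeys \eqref{regime} and \eqref{shallow} and contradicts the theorems.

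\section{Prior Art}\label{prior}

Time--data tradeoffs for convex methods were developed by Chandrasekaran and Jordan \cite{CJ}, by Bruer, Tropp, Cevher and Becker \cite{BTCB}, and in \cite{ORS}. They concern the regime in which a convex program succeeds.

Below the phase transition, Gamarnik and Zadik \cite{GZ} conjectured that sparse regression is hard and proved an overlap gap property for $m\le ck\log n$. Chen, Sheehan and Zadik \cite{CSZ} proved slow mixing of Markov chains. Bandeira et al.\ \cite{FP} proved low-degree lower bounds for detection with a sharp constant in the number of measurements. They also discuss free energy barriers as predictors of running time, and $c(t_*)$ is a barrier of this kind. These results locate the hard regime but give no matching exponents inside it. Our theorems show that for shallow algorithms the barrier gives the exact cost when $m\ge m_0/2$, and that it overestimates the cost when $m<m_0/2$ and the noise is small. A smooth tradeoff is known for sparse principal component analysis, with low-degree evidence and up to logarithmic factors in the exponent \cite{DKWB}. Worst-case sparse regression is studied under fine-grained conjectures in \cite{GV}. We know of no earlier determination of the exponent for Gaussian sparse recovery in any model of computation.

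Our lower bound descends from Rossman's bound for $k$-clique \cite{Ros}. Li, Razborov and Rossman \cite{LRR} extended it to fixed subgraphs and determined the exponent within a factor of two. Chukhin \cite{Chu} reached planted sets of growing size by tracing monomials through the circuit, and we use this idea. Lin \cite{Lin} combined monomial tracing with resampling of entries to prove bounds $n^{\Omega(k/d)}$ for planted $k$-XOR and $k$-SUM, where any $k-1$ planted entries look random. Circuit lower bounds for other estimation problems appear in \cite{MMS,GMZ}. In our problem every planted column is correlated with $y$, and any two parts of the support are correlated given $y$. To get the exact exponent we therefore bound the probability that the two factors of a monomial occur \emph{together}. This needs a stability estimate that holds conditionally on the matrix, and a sharp Gaussian inequality. Hypercontractivity plays a similar role in lower bounds for near neighbor search \cite{ALRW}.

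The algorithms are assembled from familiar parts: matching pursuit with many paths \cite{MMP}, meeting in the middle \cite{HS}, likelihood tests on all subsets \cite{SC}, and list matching with product codes \cite{MO,BDGL}. What is new is a combination that attains the optimal exponent, in the noiseless case for every profile of amplitudes.

\section{Discussion}\label{discuss}

\begin{itemize}
\item \textbf{Deep algorithms.} Our lower bounds say nothing about algorithms that violate \eqref{shallow}, and Theorem \ref{noiseless}(b) is false for them. Lattice reduction recovers flat signals from noiseless measurements in polynomial time \cite{LLL}. That method needs discrete amplitudes and extremely small noise, so it does not solve the problems in part (a) of either theorem. Fast matrix multiplication beats hashing for other correlation problems \cite{Val}, and it may lower the sequential exponent here.
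\item \textbf{Denser signals.} We do not treat $k$ proportional to $n$. Both the algorithms and the lower bound discard factors $k^{O(k)}$, which matter in that regime.
\item \textbf{A closed form with noise.} For $\sigma>0$ and $\delta<\frac12$ our exponent is a minimum over three parameters and a $2\times2$ matrix. We have not determined whether it always equals the smaller of the two upper bounds in Proposition \ref{evaluate}.
\end{itemize}

\section{Proofs}\label{proofs}

We write w.h.p.\ for ``with probability $1-o(1)$''. Constants in $O(\cdot)$ may depend on $\delta$ and $\sigma$. Since $m$ has order $k\log n$, the factors $2^{O(k)}$, $m^{O(k)}$ and $n^{o(k)}$ are all $e^{o(m)}$.

Put $K=k/\theta$, so that $m_0/2=K\log n$. For a flat signal, let $b_1,\dots,b_k$ be the columns on the support. After multiplying $y$ by $\sqrt k$ we have $y=b_1+\dots+b_k+\Nn(0,(K-k)\Id)$. The mutual information between $y$ and $j<K$ of these columns is $D_j=-\frac m2\log(1-j/K)$. For $j/K$ bounded away from $1$,
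\begin{equation}\label{cD}
j\log n-D_j=\tfrac{m_0}2\,c(j/K)+O(1).
\end{equation}

\subsection{Gaussian inequalities and the switching lemma}

\begin{lemma}\label{density}
Let $X,V$ be jointly Gaussian with mutual information $D<\infty$, and let $\iota=\log\frac{p(X|V)}{p(X)}$. Then $\operatorname{Var}\iota\le2D$, and $\Pro(|\iota-D|>\eps D)\le2e^{-\eps^2D/8}$ for $0<\eps\le1$. The same holds conditionally on a third jointly Gaussian variable.
\end{lemma}
\begin{proof}
In canonical coordinates $(X,V)$ splits into independent scalar pairs with correlations $\rho_l$, and $\sum\rho_l^2\le2D$. A pair contributes $(X_l^2-N_l^2)/2$ to $\iota-D$, where $N_l=(X_l-\rho_lV_l)/\sqrt{1-\rho_l^2}$. This has the law of $\rho_lgg'$ for independent standard Gaussians $g,g'$, which gives the variance bound. For $|s|\le\frac14$ we get $\E e^{s(\iota-D)}=\prod(1-s^2\rho_l^2)^{-1/2}\le e^{2s^2D}$. Take $s=\pm\eps/4$ in Chernoff's bound.
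\end{proof}

The next lemma explains why \eqref{rdef} appears in the lower bound. We prove it in Appendix \ref{apprect}.

\begin{lemma}\label{rect}
Let $v_1,v_2\in\R^2$ be unit vectors, let $0<h_1,h_2\le C$, and define $r$ by \eqref{rdef}. Let $G\in\R^{m\times2}$ be standard Gaussian. There are $p_1,p_2\in[0,1]$ with $p_1+p_2\ge1$ such that, for all measurable $F_1,F_2:\R^m\to[0,1]$ and all $\eps>0$,
\[
\E\Big[F_1(Gv_1)F_2(Gv_2)\,1\big\{\|G^*G/m-\Id\|\le\eps\big\}\Big]\le e^{-mr/2+C'\eps m}\prod_{i=1}^2\Big(e^{mh_i/2}\,\E F_i(Gv_i)\Big)^{p_i}.
\]
Here $C'$ depends only on $C$.
\end{lemma}

A \emph{$\pi$-restriction} leaves each Boolean variable free independently with probability $\pi$ and fixes the others to uniform random bits.

\begin{lemma}[H{\aa}stad's switching lemma \cite{Has}; see {\cite[Section 4.5]{OD}}]\label{switch}
There is an absolute constant $C_0\ge1$ with the following property. If $f$ is a disjunction of conjunctions of at most $\tau$ literals each, then after a $\pi$-restriction $f$ has a decision tree of depth less than $s$, except with probability $(C_0\pi\tau)^s$.
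\end{lemma}

\subsection{The lower bound (Proof of Theorems \ref{noiseless}(b) and \ref{noisy}(b))}

We treat all $\theta\in(0,1]$ together, and show that a shallow algorithm with $P\le\exp((E(\delta,\theta)-\eps)m_0/2)$ is blind. By Proposition \ref{evaluate} this includes the noiseless case. Our estimates depend on the algorithm only through $P$, $B$ and $d$, so we may fix the random seed.

\subsubsection{Planting the columns one at a time}

Generate the support by drawing $k$ disjoint random groups of $n_1=\lfloor n/k\rfloor$ indices, and then a uniform position $i_l$ in group $l$ for each $l\in[k]$. We condition on the groups. Draw $(y,b_1,\dots,b_k)$ as above and an independent Gaussian matrix $A^\emptyset$. For $I\subset[k]$, let $A^I$ be $A^\emptyset$ with column $i_l$ replaced by $b_l$ for every $l\in I$. Then $(A^{[k]},y)$ is the true instance, while $A^\emptyset$ is independent of $(x,y)$. It suffices to show that w.h.p.\ the algorithm has the same output on $(A^{[k]},y)$ and on $(A^\emptyset,y)$.

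Call this law $\Pro$. Let $\Q$ be the law under which the $b_l$ are instead independent standard Gaussian vectors, independent of everything else. For $|J|<K$, let $\ell_J$ be the density of $(y,(b_l)_{l\in J})$ under $\Pro$ with respect to $\Q$.

For a vector-valued function $F$ of the input, define
\[
\Delta_JF=\sum_{I\subset J}(-1)^{|J\setminus I|}F(A^I,y),\qquad\text{so that}\qquad F(A^I,y)=\sum_{J\subset I}\Delta_JF .
\]
We say that $F$ \emph{sees} $J$ if $\Delta_JF\ne0$. This event depends only on $y$, $A^\emptyset$ and $(i_l,b_l)_{l\in J}$. If $f$ takes values in an arbitrary set, let $[f]$ be the formal basis vector indexed by its value. We say that $f$ sees $J$ if $[f]$ does.

The $\Delta_JF$ are the coefficients of a multilinear polynomial on $\{0,1\}^k$, which gives two rules. A linear image of $F$ sees only sets that $F$ sees; in particular, a function of $f$ sees only sets that $f$ sees. If $F_1\otimes F_2$ sees $J$, then $J=J_1\cup J_2$ where $F_1$ sees $J_1$ and $F_2$ sees $J_2$.

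\subsubsection{Registers and tables}

We rewrite the algorithm as a sequence of functions of the input, called \emph{registers}. A \emph{table} $T$ is built from a set of registers whose values are blanks or pairs (key, message), no two of which ever carry the same key. Its entry $T_\kappa$ is the message with key $\kappa$, or a blank. Each register is one of the following:
\begin{itemize}
\item the initial knowledge of a processor;
\item a function of an earlier register;
\item a \emph{lookup} $(f,T_{\key(f)})$, where $f$ is an earlier register, $\key(f)$ is a function of $f$, and $T$ is built from earlier registers.
\end{itemize}
To put a round in this form, arrange the processors in a balanced binary tree of intervals. For an interval $W$ and $u\in W$, let $H_{u,W}$ be the pair posted by $u$ if no earlier processor in $W$ uses the same key, and a blank otherwise. Let $T^W$ be the table built from these registers. Suppose $W$ has left half $W'$ and right half $W''$. For $u\in W'$ we have $H_{u,W}=H_{u,W'}$. For $u\in W''$ we obtain $H_{u,W}$ from $H_{u,W''}$ by a lookup in $T^{W'}$. The second step of the round consists of $B$ successive lookups per processor in the table at the root.

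Altogether there are $N=O(Pd(B+\log P))=Pe^{o(m)}$ registers. Each of them is used to build at most one table.

\subsubsection{A single register rarely sees anything}

\begin{lemma}\label{stable}
There is $\eta=n^{-1+o(1)}$, $\eta\ge1/n$, and for every $y$ there is a set of \emph{regular} matrices of Gaussian measure at least $1-n^{-4k}$, such that the following holds. If $A^\emptyset$ is regular, then for every register or table entry $f$ and every nonempty $J$,
\[
\Q(f\text{ sees }J\mid y,A^\emptyset)\le\eta^{|J|}.
\]
In particular, $\Q(f\text{ sees }J)\le2\eta^{|J|}$.
\end{lemma}

\begin{proof}
Fix $y$. Draw two independent Gaussian matrices, and let a uniform $\xi\in\{0,1\}^n$ select each column of $A$ from one of them. The unselected columns form an independent Gaussian matrix $A'$. Given the two matrices, every register is a function of $\xi$. Put $L=Bk\log n$ and $\tau=\lceil L^2\rceil$.

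Suppose that at the start of a round the knowledge of each processor has a decision tree of depth at most $\tau$. This is true initially. For each key and each range of consecutive processors, the event that one of them posts under this key is a disjunction of conjunctions of at most $\tau$ literals. There are $2^{O(L)}$ such events. By Lemma \ref{switch}, after a $\frac1{2C_0\tau}$-restriction each has depth at most $\tau$, except with probability $2^{-\tau}$. A table entry is computed by a binary search over these events, followed by the tree of the processor that is found. Hence all entries and registers of the round have depth at most $\tau'=O(B\tau\log P)=O(L^3)$.

Now apply a $\frac1{4\tau'}$-restriction. A tree of depth $\tau'$ then has depth less than $\tau$, except with probability $2^{-\tau}$. Indeed, if a path with $\tau$ free queries remains, a random completion of the restriction follows it with probability $2^{-\tau}$. But the path of a uniform input meets $\tau$ free variables with probability at most $\binom{\tau'}\tau(4\tau')^{-\tau}\le4^{-\tau}$. This restores our assumption for the next round.

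Over all $d$ rounds the restrictions compose to a $\pi$-restriction with $\pi=L^{-O(d)}=n^{-o(1)}$. We realize it by fixing $\xi$ outside an independent random set of free coordinates. Except on a bad event of probability $2^{O(L)-\tau}\le n^{-5k}$, every register and table entry then has depth at most $\tau'$. Call $A$ regular if the bad event has conditional probability at most $n^{-k}$ given $A$. Markov's inequality gives the bound on the measure.

Let $j=|J|$. Consider the mixed difference of a tree of depth $\tau'$, taken at $\xi$ in a set $Z$ of $j$ coordinates. It is nonzero only if some path queries all of $Z$ and agrees with $\xi$ outside $Z$. The path and $Z$ are determined by the $j$ depths at which $Z$ is queried and by the answers there. So at most $(2\tau')^j$ sets $Z$ give a nonzero difference.

Count those $Z$ that are free, have one element in each group of $J$, and give a nonzero difference of $f$. Flipping a coordinate of $\xi$ substitutes a column of $A'$. The expected count given $A$ is therefore $(\pi n_1)^j\,\Q(f\text{ sees }J\mid y,A^\emptyset=A)$. For regular $A$ it is at most $(2\tau')^j+n^k\cdot n^{-k}\le(3\tau')^j$. Take $\eta=3\tau'/(\pi n_1)$.
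\end{proof}

\subsubsection{No register gets past the peak}

Call $J$ \emph{small} if $|J|\le t_*K$ and \emph{large} otherwise. We show that w.h.p.\ no register sees a large set.

Consider the first register that does. An initial register depends on at most one column, and a function of an earlier register sees nothing new. So it is a lookup. We have
\[
[(f,T_{\key(f)})]=\sum_\kappa f^\kappa\otimes[T_\kappa],\qquad f^\kappa:=1\{\key(f)=\kappa\}\,[f].
\]
Moreover, summing over the registers $g$ from which $T$ is built,
\begin{equation}\label{tablesum}
[T_\kappa]=[\text{blank}]+\sum_g1\{g\text{ has key }\kappa\}\big([\text{message of }g]-[\text{blank}]\big).
\end{equation}
Hence $f^\kappa$ and $T_\kappa$ see only small sets. It follows that there are small sets $J_1,J_2$ with large union, a table $T$ and a key $\kappa$ for which both of the following events occur:
\[
\Ec_1(T,\kappa)=\{f^\kappa\text{ sees }J_1\text{ for some lookup in }T\},\qquad \Ec_2(T,\kappa)=\{T_\kappa\text{ sees }J_2\}.
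\]

Fix such a pair $(J_1,J_2)$; there are at most $4^k$ of them. Put $J_0=J_1\cap J_2$, $j_i=|J_i|$ and $t_i=j_i/K$. Then $(t_0,t_1,t_2)$ is a crossing with $t_1,t_2>t_0$. Let $h_i$, $\rho$, $v_i$, $r$ and $R$ be as in Definition \ref{exponent}. Let $\Fc_0$ be generated by $y$, $A^\emptyset$ and $(i_l,b_l)_{l\in J_0}$.

\medskip\noindent\textbf{Estimates under $\Q$.}
If $f^\kappa$ sees $J_1$, then $f$ sees $J_1$, and $\kappa$ is one of the at most $2^k$ values of $\key(f)$ on the matrices $A^I$. The same applies to the terms of \eqref{tablesum}. So Lemma \ref{stable} gives
\begin{equation}\label{sumbound}
\sum_{T,\kappa}\Q(\Ec_i(T,\kappa))\le2^{k+1}N\eta^{j_i},\qquad i=1,2.
\end{equation}
Define
\[
z_i(T,\kappa)=\frac{\Q(\Ec_i(T,\kappa)\mid\Fc_0)}{2^k\eta^{j_i-j_0}} .
\]
The vector $\Delta_{J_2}[T_\kappa]$ is a signed sum, over $I\subset J_0$, of differences in the coordinates $J_2\setminus J_0$ taken at $A^I$. Applying Lemma \ref{stable} at each $A^I$, we get
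\begin{equation}\label{zbound}
z_2(T,\kappa)\le1\quad\text{whenever $A^I$ is regular for all $I\subset J_0$.}
\end{equation}

\medskip\noindent\textbf{The two sides under $\Pro$.}
Given $\Fc_0$, the two sums $\sum_{l\in J_i\setminus J_0}b_l$ are jointly Gaussian. In each coordinate their variances are $(j_i-j_0)(K-j_i)/(K-j_0)$, and their covariance is $-(j_1-j_0)(j_2-j_0)/(K-j_0)$. Their correlation is thus $-\rho$. Center and standardize the sums, and change the sign of the second. The results can be written as
\begin{equation}\label{Gdef}
X_1=Gv_1,\qquad X_2=Gv_2,
\end{equation}
where $G\in\R^{m\times2}$ is standard Gaussian and independent of $\Fc_0$. (If $\rho=1$, complete $G$ with fresh randomness.)

Apart from $\Fc_0$ and $X_i$, the event $\Ec_i$ depends only on the positions of the columns in $J_i\setminus J_0$ and on the deviations of these columns from their average. These data are independent for $i=1,2$, and they are independent of $(\Fc_0,G)$.

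\medskip\noindent\textbf{The typical event.}
Let $\eps_n=(\log k/\log n)^{1/4}$. Let $\mathcal T$ be the event that
\begin{itemize}
\item $|\log\ell_J-D_{|J|}|\le\eps_nD_{|J|}$ for every small $J$;
\item $A^J$ is regular for every small $J$;
\item $\|G^*G/m-\Id\|\le\eps_n$ for every pair $(J_1,J_2)$ as above.
\end{itemize}
By convexity, for $j\le t_*K$,
\begin{equation}\label{Dbounds}
\frac{jm}{2K}\le D_j\le\chi\,j\log n,\qquad\chi:=\frac{\delta\log(1/\delta)}{1-\delta}<1 .
\end{equation}
By Lemma \ref{density}, the first condition fails with probability at most $\sum_{j\ge1}2k^je^{-\eps_n^2jm/(16K)}=o(1)$. When it holds, $\ell_J\le n^{2k}$. So the probability that the first holds and the second fails is at most $2^kn^{2k}n^{-4k}$. The third fails with probability at most $4^ke^{-\Omega(\eps_n^2m)}$. Hence $\mathcal T$ holds w.h.p.

\medskip\noindent\textbf{Both events together.}
Condition on $\Fc_0$, and suppose that $|\log\ell_{J_0}-D_{j_0}|\le\eps_nD_{j_0}$ and that $A^I$ is regular for all $I\subset J_0$. Otherwise $\mathcal T$ fails. Let $F_i(X_i)$ be the conditional probability, given $\Fc_0$ and $X_i$, of
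\[
\Ec_i(T,\kappa)\cap\{\log\ell_{J_i}\le(1+\eps_n)D_{j_i}\}.
\]
The columns in $J_i\setminus J_0$ have conditional density $\ell_{J_i}/\ell_{J_0}$ with respect to $\Q$. By \eqref{cD}, $mh_i/2=(j_i-j_0)\log n-(D_{j_i}-D_{j_0})+O(1)$. Therefore
\[
e^{mh_i/2}\,\E[F_i(X_i)\mid\Fc_0]\le e^{o(m)}n^{j_i-j_0}\,\Q(\Ec_i(T,\kappa)\mid\Fc_0)\le e^{o(m)}z_i .
\]
Lemma \ref{rect} now gives
\[
\Pro(\Ec_1(T,\kappa)\cap\Ec_2(T,\kappa)\cap\mathcal T\mid\Fc_0)\le e^{-mr/2+o(m)}z_1^{p_1}z_2^{p_2}\le e^{-mr/2+o(m)}(z_1+z_2).
\]
In the last step we used \eqref{zbound} and $p_2\ge1-p_1$. The bound is now linear in $z_1$ and $z_2$, so it can be summed. We average over $\Fc_0$, whose density with respect to $\Q$ is $\ell_{J_0}\le e^{D_{j_0}+o(m)}$, and use \eqref{sumbound} and \eqref{cD}:
\[
\sum_{T,\kappa}\Pro(\Ec_1(T,\kappa)\cap\Ec_2(T,\kappa)\cap\mathcal T)\le N\eta^{j_0}e^{D_{j_0}-mr/2+o(m)}\le Pe^{-Rm_0/2+o(m)}\le e^{-\eps m_0/2+o(m)} .
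\]
The error terms are uniform in $(J_1,J_2)$. Summing over the $4^k$ pairs, we conclude that w.h.p.\ no register sees a large set.

\subsubsection{The output}

The output $f$ is a single register. By Lemma \ref{stable} and \eqref{Dbounds}, the probability that $\mathcal T$ holds and $f$ sees a nonempty small set is at most
\[
\sum_{j\ge1}2\big(k\,\eta\,n^{(1+\eps_n)\chi}\big)^j=o(1).
\]
So w.h.p.\ $f$ sees no nonempty set at all, and then $f(A^{[k]},y)=f(A^\emptyset,y)$. \qed

\subsection{Working with lists}

In both algorithms we fix a small $\eps>0$ and attain the claimed cost up to a factor $e^{O(\eps m)}$. Rescaling $\eps$ then gives the theorems. The first $n$ processors post the columns in every round, and bandwidth $B=m^2$ suffices.

A \emph{list} of size $N$ is a family of $N$ designated processors, each of which holds an entry or nothing. We follow one distinguished entry, the \emph{true} one, and do not care what happens to the others. We use two operations, each taking $O(1)$ rounds.
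\begin{itemize}
\item \emph{Branching.} Each entry is copied to $N'$ processors, which append the $N'$ possible values of a guess and read the columns involved.
\item \emph{Pruning.} Suppose that w.h.p.\ the true entry passes a local test and at most $N$ distinct entries pass it. Each passing entry is posted under a fresh pairwise independent hash value in $[nN]$, and $nN$ processors read these keys. The true entry survives w.h.p. We can also prune among the descendants of each earlier entry separately, by including the number of that entry in the key.
\end{itemize}
All local computations below take time $e^{O(\eps m)}$, and a round can be simulated by sorting the keys. The bounds on sequential time therefore follow from the bounds on the number of processors.

\subsection{The noiseless algorithm (Proof of Theorem \ref{noiseless}(a))}

Order the support as $i_1,\dots,i_{k'}$, $k'\le k$, by decreasing magnitude. Put $S_j=\{i_1,\dots,i_j\}$ and $e_j=\|x_{S_j^c}\|^2$. The algorithm uses some coarse information about the magnitudes, which we call the \emph{plan}. There will be $e^{o(m)}$ possible plans, and all of them are tried in parallel.

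For a fixed set $Z$, the squared distance from $y$ to the span of the columns $A_Z$ has the law of $\|x_{Z^c}\|^2\chi^2_{m-|Z|}$. Since $\Pro(\chi^2_{m-k}\le1)\le(e/(m-k))^{(m-k)/2}=o(n^{-k})$, w.h.p.
\begin{equation}\label{dist}
\operatorname{dist}(y,\operatorname{span}A_Z)\ge\|x_{Z^c}\|\qquad\text{for all }|Z|\le k .
\end{equation}

\subsubsection{Growing a list by matching pursuit}

\begin{lemma}\label{pursuit}
Let $s_1,\dots,s_q$ be distinct support indices outside $S_j$, chosen as a function of $x$. Give $s_l$ the \emph{price}
\[
g_l=\big(1-\delta k\,x_{s_l}^2/e\big)_+,
\]
where $e$ is the squared norm of $x$ outside $S_j\cup\{s_1,\dots,s_{l-1}\}$. Suppose that the plan contains numbers $\bar g_l\in[g_l+\eps,g_l+2\eps]$. Then in $O(1/\eps)$ rounds an entry can be expanded into a list, using $n^{\sum_lg_l+O(\eps k)}$ processors. If the entry is $S_j$, then w.h.p.\ the list contains $S_j\cup\{s_1,\dots,s_q\}$.
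\end{lemma}

\begin{proof}
Let $u$ be the unit vector along the projection of $y$ orthogonal to the columns chosen so far. An index $i$ passes as the $l$th addition if
\[
\langle a_i,u\rangle^2\ge2(1-\bar g_l)\log n .
\]
If the projection vanishes, nothing passes. We branch over $\lceil\eps k\rceil$ additions at a time, and prune the descendants of each entry with these tests.

We first check that the true additions pass. Let $Z$ be the true set chosen so far, let $\Pi$ project orthogonally to $A_Z$, and put $\zeta=Ax_{Z^c}\sim\Nn(0,e\,\Id)$. Then $u=\Pi\zeta/\|\Pi\zeta\|$. Write $a_{s_l}=(x_{s_l}/e)\zeta+a'$. The vector $a'$ is isotropic Gaussian with variance at most $1$, and it is independent of $(\zeta,A_Z)$. W.h.p., for all $l$ at once, $\|\Pi\zeta\|^2=(1+o(1))em$ and $\langle a',u\rangle^2=O(\log k)=o(\log n)$. Since $mx_{s_l}^2/e\ge(2-o(1))(1-g_l)\log n$, all tests are passed.

Next we count the passing continuations of a true entry. Reveal the columns off the support as they are used. Each is independent of the current $u$, so it passes with probability at most $n^{\bar g_l-1}$. The expected number of passing continuations is thus at most $\prod_l(k+n^{\bar g_l})$, where $l$ ranges over the current batch. W.h.p.\ the number is at most $n$ times this. Multiplying over the $O(1/\eps)$ batches gives the claim.
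\end{proof}

\subsubsection{Steep positions}

We maintain a list that contains $S_j$, starting from $j=0$. Call $j$ \emph{steep} if $x_{i_{j+1}}^2\ge e_j/(2\delta k)$. We advance through each maximal run of steep positions by Lemma \ref{pursuit}. Since always $x_{i_{j+1}}^2\ge e_j/(k-j)$, the price at a steep position is at most
\[
\min\Big\{\frac12,\ \Big(1-\frac{\delta k}{k-j}\Big)_+\Big\}.
\]
The total price paid before position $j$ is therefore at most $j/2$. It is also at most
\begin{equation}\label{integral}
1+k\int_0^1\min\Big\{\frac12,\Big(1-\frac\delta u\Big)_+\Big\}\,du=1+kE_0(\delta).
\end{equation}
If $\delta\ge\frac12$, every position is steep.

\subsubsection{Meeting in the middle}

Suppose that we reach a position $j<k'$ that is not steep, so that $\delta<\frac12$. We show how to advance to $j+\lfloor\delta k\rfloor$ while enlarging the list by only $2^k$. This happens $O(1/\delta)$ times.

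Deal the remaining support indices alternately into two halves. Each half has at most $(k-j+1)/2$ elements and squared norm $e_j(\frac12+O(1/k))$. Along either half, the quantity $e$ of Lemma \ref{pursuit} falls from $e_j$ to $e_j(\frac12+O(1/k))$ in steps smaller than $e_j/(2\delta k)$. Hence $\delta kx_{s_l}^2/e\le1+O(1/k)$ for every $l$, and $\sum_lx_{s_l}^2/e=\log2+O(1/k)$. The prices along a half thus add up to at most $(k-j)/2-\delta k\log2+O(1)$.

We expand each entry of the current list into two lists, one for each half. The total number of processors is at most
\[
n^{j/2}\cdot n^{(k-j)/2-\delta k\log2+O(\eps k)}=n^{kE_0(\delta)+O(\eps k)}.
\]

The two lists of an entry are matched as follows. Let $\Pi$ project orthogonally to the columns of the entry, and let $\nu=\|\Pi y\|$. For the true entry, $\nu^2=(1+o(1))me_j$ w.h.p. Each candidate half branches over all coefficient vectors $\xi$ supported on it whose coordinates are multiples of $\nu m^{-4}$ in $[-\nu,\nu]$. There are $m^{O(k)}$ of these. Candidates in the first list compute $q_1=\Pi A\xi$, and those in the second compute $q_2=\Pi(y-A\xi)$. Points of norm larger than $2\nu$ are dropped.

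Partition $\R^m$ into cubes of side $\nu m^{-2}$ with a random shift. The second list posts its candidates under the key (entry, cube), and the first list reads these keys. Every candidate that receives a reply posts the union of the entry and the two halves. The entry reads one such set $Z$, which has at most $k$ elements.

Consider the true halves with rounded coefficients. W.h.p.\ all columns have norm at most $2\sqrt m$, and the points $q_1,q_2$ are not dropped. Then $\|q_1-q_2\|_{\ell_1}\le2k\nu m^{-3}$, so the two points lie in different cubes with probability at most $2k/m=o(1)$. The true entry therefore receives some set $Z$ w.h.p. Whichever set it receives comes from two points in one cube, so \eqref{dist} gives
\[
\|x_{Z^c}\|^2\le\nu^2m^{-3}<\frac{e_j}{2k}.
\]
Since $j$ is not steep, the next $\lfloor\delta k\rfloor$ coordinates carry less than $e_j/2$. The coordinate after them thus has square at least $e_j/(2k)$, and so do they. Hence $Z\supset S_{j+\lfloor\delta k\rfloor}$, and branching over the subsets of $Z$ completes the step.

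\subsubsection{Conclusion}

By \eqref{integral}, we end with a list of size $n^{kE_0(\delta)+O(\eps k)}$ that w.h.p.\ contains the support. Every entry $Z$ with $y\in\operatorname{span}A_Z$ posts the solution of $A_Z\xi=y$, and processor $1$ outputs what it reads. By \eqref{dist}, such a $Z$ contains the support. The columns of $A_Z$ are linearly independent almost surely, so the output is $x$.

The plan consists of $k'$, the set of steep positions, and $O(k/\delta)$ prices rounded to multiples of $\eps$. So there are $e^{o(m)}$ plans, as promised. \qed

\subsection{The noisy algorithm (Proof of Theorem \ref{noisy}(a))}

Here $\theta<1$. For $J\subset[k]$, let $S_J$ be the set of positions of the columns $b_l$, $l\in J$.

\subsubsection{A likelihood test}

Let $|J|=j$. Call a random matrix $V$ \emph{side information} for $J$ if it has $y$ as a column and
\begin{itemize}
\item the rows of $((b_l)_{l\in J},V)$ are i.i.d.\ Gaussian, with a law invariant under permutations of $J$;
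\item $(b_1,\dots,b_k,V)$ is independent of the columns off the support;
\item the mutual information $D^V_s$ between $V$ and $s$ of the columns in $J$ is finite for all $s\le j$.
\end{itemize}
For a set $Z$ of $s\le j$ indices, let $\ell^V(Z)$ be the density of $s$ of these columns given $V$, relative to the standard Gaussian law, evaluated at $A_Z$. A set $Z$ of size $j$ is \emph{$V$-admissible} if
\[
\log\ell^V(Z)-\log\ell^V(Z')\ge(1-\eps)\big(D^V_j-D^V_{|Z'|}\big)\qquad\text{for all }Z'\subset Z .
\]

\begin{lemma}\label{test}
W.h.p.\ $S_J$ is $V$-admissible. The expected number of $V$-admissible sets with exactly $s$ elements outside $S$ is at most
\[
\binom k{j-s}\Big(ne^{-(1-\eps)D^V_j/j}\Big)^s .
\]
\end{lemma}

\begin{proof}
The increment $D^V_{s+1}-D^V_s$ is the mutual information between one column and the pair formed by $V$ and $s$ other columns. It is nondecreasing in $s$. Hence $D^V_j-D^V_{j-s}\ge sD^V_j/j\ge sD^V_1\ge sm/(2K)$. By Lemma \ref{density}, $S_J$ fails the test with probability at most $\sum_{s\ge1}2k^se^{-\eps^2sm/(16K)}=o(1)$.

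For the count, take $Z'=Z\cap S$. Whatever $V$ and $A_{Z'}$ are, the ratio $\ell^V(Z)/\ell^V(Z')$ has mean one over the $s$ remaining columns. Apply Markov's inequality and sum over $Z$.
\end{proof}

Take $V=y$. By \eqref{cD}, the number of admissible sets of size $j$ is w.h.p.\ at most $\exp(\frac{m_0}2c(j/K)_++O(\eps m))$. We can therefore grow a list containing $S_J$ into one containing $S_{J'}$, for $J'\supset J$, by alternately pruning and branching over $\lceil\eps k\rceil$ new indices. In units of $m_0/2$, and up to $O(\eps)$, the exponent of the cost is the maximum of $c_+$ on $[|J|/K,|J'|/K]$.

Since $c(\theta)<0$, we have $D_k\ge(1+\gamma)k\log n$ for a fixed $\gamma>0$. For small $\eps$, the expected number of admissible $k$-sets other than $S$ is then at most $\sum_{s\ge1}(kn^{-\gamma/2})^s=o(1)$. So $S$ can be identified in any list that contains it. In particular, growth alone solves the problem with exponent $c(t_*)$.

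\subsubsection{Jumping over the peak}

Choose a crossing with $R\le E+\eps$. If $t_0$ equals $t_1$ or $t_2$, then $\max\{t_1,t_2\}=t_*$. In that case $R\ge c(t_*)$ by Proposition \ref{evaluate}(i), and growth alone suffices.

Otherwise choose $J_1,J_2\subset[k]$ and $J_0=J_1\cap J_2$ of sizes $j_i=t_iK+O(1)$. Define $X_i=Gv_i$ as in \eqref{Gdef}; the rounding changes $v_i$ by $o(1)$. Let $M$ be $1-\eps$ times the minimizer in \eqref{rdef}. With an independent standard Gaussian matrix $G'$, put
\[
U=G(\Id-M)^{1/2}+G'M^{1/2}.
\]
Then $U$ is standard Gaussian, and given $U$ the rows of $G$ have covariance $M$. The mutual informations of $U$ with $G$ and with $X_i$ are
\[
\Ic=\frac{mr}2+O(\eps m),\qquad \Ic_i=-\frac m2\log(v_i^*Mv_i)\ge\frac{mh_i}2+\frac{\eps m}4 .
\]
The matrix $V=(y,(b_l)_{l\in J_0},U)$ is side information for $J_2\setminus J_0$. By the chain rule and \eqref{cD},
\[
D^V_{j_2-j_0}=D_{j_2}-D_{j_0}+\Ic_2\ge(j_2-j_0)\log n .
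\]
By Lemma \ref{test}, w.h.p.\ only $e^{O(\eps m)}$ sets are $V$-admissible, and $S_{J_2\setminus J_0}$ is among them. We will use $U$ as the key at which the two lists meet.

\medskip\noindent\textbf{A codebook that contains $U$.}
Split the rows into $q=\lceil1/\eps\rceil$ nearly equal blocks. For each block, draw $\lceil e^{(\Ic+2\eps m)/q}\rceil$ standard Gaussian matrices with two columns from the random seed. A \emph{center} is a concatenation of one such matrix from each block.

We claim that $U$ can be coupled with the codebook so that w.h.p.\ it is a center. In each block, scan the matrices $u$, and accept $u$ with probability $\min\{1,e^{-(\Ic+\eps m)/q}p(u|G)/p(u)\}$. By the variance bound in Lemma \ref{density}, w.h.p.\ over $G$ the truncation at $1$ affects only $o(1)$ of the mass of $p(\cdot|G)$. Then some matrix is accepted w.h.p., and the law of the first accepted one is within $o(1)$ of $p(\cdot|G)$ in total variation. This proves the claim. The coupling is used only in the analysis.

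\medskip\noindent\textbf{Finding $U$ from each side.}
For $i=1,2$, grow a list containing $S_{J_i}$, and branch over subsets so that it contains the pair $(S_{J_0},S_{J_i})$. An entry $(Z_0,Z)$ computes a vector $\tilde X_i$ from $y$ and its own columns, by the formula that defines $X_i$. Call a center $u$ \emph{close} to the entry if, in every block,
\[
\frac{p(u\mid X_i=\tilde X_i)}{p(u)}\ge e^{(\Ic_i-\eps m)/q}.
\]
By Lemma \ref{density}, $U$ is close to the true entry w.h.p. The ratio has mean one over $u$, and the codebook is independent of the data. So by Markov's inequality the true entry has at most $e^{\Ic-\Ic_i+4\eps m}$ close centers w.h.p. Each entry branches over this many of its close centers. It finds them by scanning the $q$ blocks, in time $e^{O(\eps m)}$. Since $\Ic_i\ge\frac{m_0}2(c(t_i)-c(t_0))$, the resulting list has size at most
\[
\exp\Big(\tfrac{m_0}2c(t_i)+\Ic-\Ic_i+O(\eps m)\Big)\le\exp\Big(\tfrac{m_0}2R+O(\eps m)\Big).
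\]

\medskip\noindent\textbf{Matching.}
An entry $(Z_0,Z,u)$ of the second list tests whether $Z\setminus Z_0$ is admissible for the value $(y,A_{Z_0},u)$ of $V$. If so, it posts $Z$ under the key formed by $Z_0$, the index of $u$ and a fresh hash value of $Z$. At the true pair $(S_{J_0},U)$ only $e^{O(\eps m)}$ sets pass. So a hash range of size $e^{O(\eps m)}$ w.h.p.\ leaves $S_{J_2}$ alone under its key. Each entry of the first list branches over the hash values, reads the key formed with its own $Z_0$ and $u$, and takes the union. W.h.p.\ the new list contains $S_{J_1\cup J_2}$.

Finally, grow this list until it contains $S$. Since $c$ decreases beyond $t_*$, the exponent of this stage is at most $c(t_3)_++O(\eps)$. By Proposition \ref{evaluate}(i) this is at most $R+O(\eps)$. \qed

\appendix

\section{Proof of the Gaussian inequality (Lemma \ref{rect})}\label{apprect}

We use the two-function form of Nelson's hypercontractive inequality \cite{Nel}; see \cite[Section 11.1]{OD}. Let $u_1,u_2$ be unit vectors, and let $p_1,p_2\in[0,1]$ satisfy $(1-p_1)(1-p_2)\ge p_1p_2\langle u_1,u_2\rangle^2$, or equivalently $\sum_ip_iu_iu_i^*\preceq\Id$. Then for functions $f_1,f_2$ with values in $[0,1]$,
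\begin{equation}\label{nelson}
\E f_1(Gu_1)f_2(Gu_2)\le\prod_i\big(\E f_i(Gu_i)\big)^{p_i}.
\end{equation}

Let $M$ be the minimizer in \eqref{rdef}, and put $s_i=v_i^*Mv_i$. Since $e^{-C}\Id$ is feasible, we have $\det M\ge e^{-2C}$ and so $M\succeq e^{-2C}\Id$. The problem is convex and strictly feasible. Its optimality conditions give $\Lambda\succeq0$ and $p_1,p_2\ge0$ with
\[
M^{-1}=\Lambda+\sum_i\frac{p_i}{s_i}v_iv_i^*,\qquad\Lambda(\Id-M)=0,\qquad p_i(\log s_i+h_i)=0 .
\]
Since $M\ne\Id$, the matrix $\Lambda$ is singular. Put $u_i=M^{1/2}v_i/\sqrt{s_i}$. Then $\sum_ip_iu_iu_i^*=\Id-M^{1/2}\Lambda M^{1/2}$ has largest eigenvalue $1$. Hence $p_i\le1\le p_1+p_2$, and \eqref{nelson} applies. The optimality conditions also give
\begin{equation}\label{trace}
\operatorname{tr}(M^{-1}-\Id)=\operatorname{tr}\big(M^{-1}(\Id-M)\big)=\sum_ip_i(1/s_i-1).
\end{equation}

We may assume that $F_i$ vanishes outside the shell $|\,\|z\|^2/m-1|\le\eps$. On the set $\|G^*G/m-\Id\|\le\eps$, the density of the law of $G$ with respect to that of $GM^{1/2}$ is
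\[
\exp\Big(\tfrac m2\big(-r+\operatorname{tr}(M^{-1}-\Id)+O(\eps)\big)\Big).
\]
Let $g\in\R^m$ be standard Gaussian. By \eqref{nelson}, $\E\prod_iF_i(GM^{1/2}v_i)\le\prod_i(\E F_i(\sqrt{s_i}\,g))^{p_i}$. Comparing densities on the shell,
\[
\E F_i(\sqrt{s_i}\,g)\le\exp\Big(\tfrac m2\big(-\log s_i+1-1/s_i+O(\eps)\big)\Big)\,\E F_i(g).
\]
Combine the three estimates. The terms in \eqref{trace} cancel, and $-p_i\log s_i=p_ih_i$. \qed

\section{Proof of Proposition \ref{evaluate}}

\textbf{Part (i).} For a feasible $M$, Jensen's inequality gives $h_i\le-\log(v_i^*Mv_i)\le v_i^*(-\log M)v_i$. Since $-\log M\succeq0$,
\begin{equation}\label{linear}
r\ge p_1h_1+p_2h_2\qquad\text{whenever }p_i\ge0\text{ and }\textstyle\sum_ip_iv_iv_i^*\preceq\Id .
\end{equation}
The choices $(1,0)$ and $(0,1)$ give $R\ge c(t_1),c(t_2)$. Next, $(1-\rho^2)\det M=\det[v_i^*Mv_j]\le e^{-h_1-h_2}$, and
\[
1-\rho^2=\frac{(1-t_0)(1-t_3)}{(1-t_1)(1-t_2)}.
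\]
Taking logarithms gives $R\ge c(t_3)$.

\medskip\noindent\textbf{The upper bounds in (ii) and (iii).} The crossing $t_0=t_1=t_2=t_*$ costs $c(t_*)=1-\delta+\delta\log\delta$. For $\delta\le\frac12$, take $t_0=0$ and $t_1=t_2=t=\theta/2$. Let $u$ be the unit vector along $v_1+v_2$. Then $\langle u,v_i\rangle^2=1/(2(1-t))$ and $e^{-h_i}=e^{-t/\delta}/(1-t)$. So $M=\Id-2(1-t-e^{-t/\delta})uu^*$ meets both constraints with equality. Its determinant is $2e^{-\theta/(2\delta)}-1+\theta$, which is positive because $c(\theta)<0$.

\medskip\noindent\textbf{The lower bound in (ii).} Let $\bar t=\min\{\frac12,t_*\}$, so that $E_0(\delta)=c(\bar t)$. Let $t^+\in[t_*,1)$ be the largest solution of $c(t)=c(\bar t)$. By part (i) we may assume that $t_1,t_2<\bar t$ and $t_3\ge t^+$.

Let $\alpha,\beta,\bar\alpha,\alpha^+$ be the images of $t_1,t_2,\bar t,t^+$ under $t\mapsto(t-t_0)/(1-t_0)$. Then $\bar\alpha\le\frac12$. In this variable, $(c(t)-c(t_0))/\delta$ becomes
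\[
\gamma(u)=\lambda u+\log(1-u),\qquad\lambda=(1-t_0)/\delta .
\]
Since $\rho^2=\alpha\beta/((1-\alpha)(1-\beta))$, we may take $p_1=1-\beta$ and $p_2=1-\alpha$ in \eqref{linear}. It remains to show that
\[
\Psi(\alpha,\beta):=(1-\beta)\gamma(\alpha)+(1-\alpha)\gamma(\beta)\ge\gamma(\bar\alpha)\qquad\text{for }\alpha,\beta\in[0,\bar\alpha],\ \alpha+\beta\ge\alpha^+ .
\]
The function $\Psi$ is concave in each variable, so it suffices to consider $\alpha=\bar\alpha$ and $\alpha+\beta=\alpha^+$. In the first case, concavity in $\beta$ reduces the claim to $\Psi(\bar\alpha,0)=\gamma(\bar\alpha)$ and $\Psi(\bar\alpha,\bar\alpha)=2(1-\bar\alpha)\gamma(\bar\alpha)\ge\gamma(\bar\alpha)$.

In the second case, put $\zeta=1-\alpha^+$ and $\varphi(u)=-\log(1-u)/u$. There is equality if $\alpha\beta=0$. Otherwise, since $\gamma(\bar\alpha)=\gamma(\alpha+\beta)$,
\[
\Psi-\gamma(\bar\alpha)=\alpha\beta(\Phi-2\lambda),\qquad\Phi=\frac{\log(1+\alpha\beta/\zeta)}{\alpha\beta}+\varphi(\alpha)+\varphi(\beta).
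\]
Note that $\lambda$ is the slope of the chord of the convex function $-\log(1-u)$ between $\bar\alpha$ and $\alpha^+$, or of its tangent if these points coincide.

Suppose that $\zeta\ge\frac12$. Then $\lambda\le1/\zeta$ and $\alpha\beta/\zeta^2\le\alpha+\beta$, so
\[
\Phi\ge\frac1\zeta-\frac{\alpha\beta}{2\zeta^2}+2+\frac{\alpha+\beta}2\ge\frac1\zeta+2\ge\frac2\zeta\ge2\lambda .
\]

Suppose that $\zeta<\frac12$. Moving the left end of the chord to $\frac12$ gives $\lambda\le2\Gamma$, where $\Gamma=-\log(2\zeta)/(1-2\zeta)$. The logarithmic mean dominates the geometric mean, so $\Gamma\le(2\zeta)^{-1/2}$. The first term of $\Phi$ decreases in $\alpha\beta$, and $\varphi$ is convex. Hence $\Phi$ is smallest at $\alpha=\beta=(1-\zeta)/2$, where
\[
\Phi-4\Gamma=\frac4{(1-\zeta)^2}\Big((1+\zeta)\log(1+\zeta)-\zeta\log2-\zeta^2\Gamma\Big).
\]
Finally, $(1+\zeta)\log(1+\zeta)\ge\zeta+\zeta^2/2-\zeta^3/6$ and $1-\log2\ge\frac3{10}$. By the inequality of arithmetic and geometric means,
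\[
(1+\zeta)\log(1+\zeta)-\zeta\log2\ge\zeta\Big(\frac3{10}+\frac{5\zeta}{12}\Big)\ge\zeta\sqrt{\zeta/2}\ge\zeta^2\Gamma .
\]
Therefore $\Phi\ge4\Gamma\ge2\lambda$. \qed

\end{document}
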